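# NULL FORM ESTIMATES OUTSIDE OF ARBITRARY OBSTACLES AND GLOBAL EXISTENCE FOR $H^2$ DATA

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

We prove that the null form estimates of Klainerman and Machedon [10] hold, with no loss of derivatives, in the complement $\mathcal O$ of every smooth compact obstacle $\mathcal K\subset\mathbb R^3$. We apply them to systems
$$
\begin{cases}\Box u=\mathcal N(du,du),&(t,x)\in\mathbb R_+\times\mathcal O,\\ u(t,\cdot)|_{\partial\mathcal O}=0,\\ u(0,\cdot)=f_0,\quad \partial_tu(0,\cdot)=f_1,\end{cases}\tag{1.1}
$$
with data in $H^2\times H^1$. Here $\Box=\partial_t^2-\Delta$ and $\partial_0=\partial_t$. Each component of $\mathcal N$ is a constant linear combination of the null forms
$$
Q_0(u,v)=\partial_tu\,\partial_tv-\nabla u\cdot\nabla v,\qquad Q_{\alpha\beta}(u,v)=\partial_\alpha u\,\partial_\beta v-\partial_\beta u\,\partial_\alpha v,\tag{1.2}
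$$
applied to pairs of components of $u$.

To state the estimates, let $S_T=[0,T]\times\mathcal O$, and let $\partial^{\le k}u$ stand for all space-time derivatives of order at most $k$. We put
$$
\begin{aligned}
\|u\|_{(1)}&=\|u(0)\|_{H^1}+\|\partial_tu(0)\|_{L^2}+\|\Box u\|_{L^1_tL^2_x(S_T)},\\
\|u\|_{(2)}&=\|u(0)\|_{H^2}+\|\partial_tu(0)\|_{H^1}+\|\Box u(0)\|_{L^2}+\|\partial^{\le1}\Box u\|_{L^1_tL^2_x(S_T)}.
\end{aligned}
$$
Solutions of the linear Dirichlet or Neumann problem are those given by Duhamel's formula. When $\|u\|_{(k)}$ appears, the data are assumed to lie in the domains of $(1-\Delta)^{k/2}$ and $(1-\Delta)^{(k-1)/2}$. Our main result is the following.

**Theorem 1.1.** *Let $\mathcal O\subset\mathbb R^3$ be any open set with smooth compact boundary. Suppose that $u$ and $v$ both solve the Dirichlet problem, or both solve the Neumann problem. Then for $0<T\le3$ and each of the null forms (1.2),*
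$$
\|Q(u,v)\|_{L^2(S_T)}\le C\|u\|_{(1)}\|v\|_{(2)},\tag{1.3}
$$
$$
\|Q(u,v)\|_{H^1(S_T)}\le C\|u\|_{(2)}\|v\|_{(2)},\tag{1.4}
$$
*where $C$ depends only on $\mathcal O$.*

Scaling shows that the number of derivatives cannot be lowered. We deduce the theorem from an estimate for Lipschitz metrics. Let $g^{\alpha\beta}(t,x)$ be real and symmetric on $\mathbb R^{1+3}$, with
$$
|g|+|\partial g|\le M,\qquad g^{00}\ge M^{-1},\qquad -\sum_{j,k=1}^3g^{jk}\xi_j\xi_k\ge M^{-1}\sum_{j=1}^3\xi_j^2.\tag{1.5}
$$
Set $P=g^{\alpha\beta}\partial_\alpha\partial_\beta$, and in this setting let $Q_0(u,v)=g^{\alpha\beta}\partial_\alpha u\,\partial_\beta v$.

**Theorem 1.2.** *Assume (1.5). Then for $Q=Q_0$ or $Q=Q_{\alpha\beta}$,*
$$
\|Q(u,v)\|_{L^2}\le C_M\big(\|u\|_{H^1}+\|Pu\|_{L^2}\big)\big(\|v\|_{H^2}+\|Pv\|_{H^1}\big),\tag{1.6}
$$
*all norms being taken over $\mathbb R^{1+3}$.*

For global existence we assume that $\mathcal K$ is nonempty and non-trapping, and that $\mathcal O$ is connected. We use this only through the decay of local energy: for each $A$, Dirichlet waves with data supported in $|x|\le A$ satisfy
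$$
\|\partial u(t)\|_{L^2(|x|\le A)}\le Ce^{-ct}\|\partial u(0)\|_{L^2}.\tag{1.7}
$$
This is proved in [12] for star-shaped obstacles and in [14], [16] for non-trapping ones. As in [2], we write $\|f\|_{H^{m,j}}=\sum_{|\alpha|\le m}\|\langle x\rangle^{j+|\alpha|}\nabla^\alpha f\|_{L^2}$.

**Theorem 1.3.** *Let $f_0\in H^2(\mathcal O)$ and $f_1\in H^1(\mathcal O)$ vanish on $\partial\mathcal O$.*

*(a) For every $\mathcal O$ as in Theorem 1.1 there is a $T>0$, depending on the norm of the data, such that (1.1) has a unique solution with*
$$u\in C([0,T];H^2)\cap C^1([0,T];H^1),\qquad \Box u\in H^1(S_T).$$

*(b) If $\mathcal K$ is non-trapping and $\|f_0\|_{H^{2,1}}+\|f_1\|_{H^{1,2}}$ is sufficiently small, then this solution is global, and $|u(t,x)|\le C(1+t+|x|)^{-1}$.*

Without the null condition, part (a) fails even in $\mathbb R^3$; see Lindblad [13]. For non-trapping obstacles we also show that (1.3) holds with $T=\infty$ for homogeneous Dirichlet waves (Proposition 5.3).

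The estimates of [10] were extended to smooth metrics by Sogge [20]; see also Georgiev and Schirmer [4]. Smith and Sogge [18] proved them for metrics of bounded curvature, and Tataru [22] for coefficients with two derivatives. In the presence of a boundary, Smith and Sogge [18] proved (1.4) outside of strictly convex obstacles, by means of the diffractive parametrix.

For general boundaries the Strichartz estimates of Minkowski space are false, as Ivanovici [6] showed. Those that are known for boundaries [1] or for Lipschitz metrics [23] lose derivatives. Theorems 1.1 and 1.2 say that null forms suffer no such loss.

Global existence under the null condition in Minkowski space is due to Christodoulou [2] and Klainerman [9]. Keel, Smith and Sogge [7] proved Theorem 1.3(b) for strictly convex obstacles. In [8] they pointed out that the null form estimates behind that result were unknown even for star-shaped obstacles. They treated such obstacles by energy methods, for quasilinear systems with data small in $H^{9,8}\times H^{8,9}$. Metcalfe and Sogge [15] reached non-trapping and certain trapping obstacles, again for data with many derivatives. We do not treat quasilinear terms here.

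We now describe the proof. Reflection across the boundary reduces Theorem 1.1 to Theorem 1.2. To prove the latter we use no parametrix. We split the product according to the angle $\theta$ between the space-time frequencies of the two factors. A Lipschitz metric can turn a ray through an angle $\theta$ in time $\theta$, so two waves meeting at this angle may cross about $1/\theta$ times. Each crossing obeys the same bound as in Minkowski space, by a div-curl identity for the charge currents of the two waves. The repeated crossings cost $\theta^{-1/2}$ in $L^2$, while the null form gains $\theta$.

This proves the estimate for dyadic pieces. To reach the endpoint space $H^2$ we must also sum over the frequencies $\mu$ of $v$. For this we show that the products $Q(u_\lambda,v_\mu)$, $\mu\ll\lambda$, are almost orthogonal, although they all have frequency about $\lambda$.

Several of these ideas have precedents. Working on intervals of length $\theta$ at angle $\theta$ comes from Smith and Sogge [19]. Bilinear estimates were derived from conservation laws by Planchon and Vega [17] and by Ifrim and Tataru [5]. A physical space approach to null forms was given by Klainerman, Rodnianski and Tao [11]. Wang and Zhou [24] used a div-curl lemma to prove the dyadic Minkowski estimate, which gives the full estimate with a Besov loss. Our deduction of global existence follows the conformal strategy of [7].

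## 2. A transversal bilinear estimate.

In this section and the next we assume (1.5). We write $z=(t,x)$ and take Fourier transforms in all four variables. The numbers $\lambda,\mu,\nu\ge2$ and $\theta,\sigma\le1$ are powers of two.

We say that $u\in L^2$ has *frequency $\lambda$* if $\hat u$ is supported in $\lambda/2\le|\xi|\le2\lambda$, and we then put
$$\|u\|_\lambda=\|u\|_2+\lambda^{-1}\|Pu\|_2 .$$
The energy inequality gives $\|\partial u\|_{L^\infty_tL^2_x}^2\le C\|\partial u\|_2(\|\partial u\|_2+\|Pu\|_2)$. Together with Bernstein's inequality, this yields
$$
\|u\|_{L^\infty_tL^2_x}+\lambda^{-3/2}\|u\|_\infty\le C\|u\|_\lambda.\tag{2.1}
$$

Let $\angle(\xi,\eta)=|\xi\wedge\eta|/(|\xi||\eta|)$. A symbol $b(\xi,\eta)$ is *of type $(\lambda,\mu,\theta)$* if it has the following two properties.

- It is supported where $\lambda/4\le|\xi|\le4\lambda$, $\mu/4\le|\eta|\le4\mu$ and $\angle\le2\theta$.
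- It stays bounded by $1$ when at most fifty of the vector fields $\xi\cdot\partial_\xi$, $\eta\cdot\partial_\eta$, $\theta\lambda\partial_{\xi_\alpha}$, $\theta\mu\partial_{\eta_\alpha}$ are applied to it.

We denote by $B(u,v)$ the bilinear Fourier multiplier with symbol $b$.

**Proposition 2.1.** *Let $\mu\le\lambda$ and $\mu^{-1/2}\le\theta\le1$, and let $b$ be of type $(\lambda,\mu,\theta)$. Assume either that $b=0$ where $\angle\le\theta/2$, or that $\theta<2\mu^{-1/2}$. If $u$ and $v$ have frequencies $\lambda$ and $\mu$, then*
$$
\|B(u,v)\|_2\le C\mu\,\theta^{-1/2}\|u\|_\lambda\|v\|_\mu.\tag{2.2}
$$

We need two elementary lemmas.

**Lemma 2.2.** *Let $0<r\le\theta$ and $\varpi(z)=(1+|z-z_0|/\theta)^{-5}$. Suppose that $m(\xi)$ takes values in $\ell^2$, with $|\partial^\gamma m|\le r^{|\gamma|}$ for $|\gamma|\le12$, and that $|\partial a|\le1$. Then $m(D)$ and $r^{-1}[m(D),a]$ are bounded from $L^2(\varpi)$ to $L^2(\varpi;\ell^2)$, with an absolute constant. The same holds without the weight.*

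**Proof.** Cut the kernel of $m(D)$ smoothly into a piece supported in $|z|\le r$ and pieces supported where $|z|\approx2^jr$. By Taylor's formula, the $j$-th piece $T_j$ has multiplier $O(2^{-12j})$. If $I$ is a cube of side about $2^jr$, it follows that
$$\|T_jh\|_{L^2(I)}\le C2^{-12j}\|h\|_{L^2(3I)}.$$
Subtracting from $a$ its value at the center of $I$, we get the same bound for $[T_j,a]$ with an extra factor $C2^jr$. On $3I$ the weight varies by a factor of at most $C2^{5j}$. We now sum over a tiling by such cubes, and then over $j$. $\square$

Since $Pm(D)u=m(D)Pu+[g^{\alpha\beta},m(D)]\partial_\alpha\partial_\beta u$, the case $r=1/\lambda$ shows that
$$
\|\partial u\|_\lambda\le C\lambda\|u\|_\lambda.\tag{2.3}
$$

**Lemma 2.3.** *Let $a=(a_0,a_1)$ and $b=(b_0,b_1)$ be compactly supported Lipschitz vector fields on $\mathbb R^2$. If neither $a_0$ nor $b_0$ changes sign, then*
$$\Big|\int(a_0b_1-a_1b_0)\Big|\le2\|\operatorname{div}a\|_1\|\operatorname{div}b\|_1 .$$

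**Proof.** The derivative in $y_0$ of $\iint_{y<y'}a_0(y_0,y)\,b_0(y_0,y')\,dy\,dy'$ is
$$\int(a_0b_1-a_1b_0)\,dy+\iint_{y<y'}\big(\operatorname{div}a(y_0,y)\,b_0(y_0,y')+a_0(y_0,y)\operatorname{div}b(y_0,y')\big)\,dy\,dy'.$$
Integrate in $y_0$. By the sign condition, $\int|a_0(y_0,y)|\,dy\le\|\operatorname{div}a\|_1$ for every $y_0$, and likewise for $b$. $\square$

**Proof of Proposition 2.1.** Let $\varepsilon>0$ be a small constant, to be chosen depending on $M$. Cover $\lambda/2\le|\xi|\le2\lambda$ by boxes $\kappa$ with bounded overlap. The box with center $\xi_\kappa=|\xi_\kappa|\omega_\kappa$ has length $\varepsilon\lambda$ in the direction $\omega_\kappa$, and length $\varepsilon\theta\lambda$ in the three orthogonal directions. Write $u=\sum u_\kappa$, using a partition of unity adapted to the boxes. Put
$$
w_\kappa(z)=c_\kappa\big(1+\varepsilon\lambda|\omega_\kappa\cdot z|+\varepsilon\theta\lambda|z|\big)^{-20},\qquad \int w_\kappa=1,\qquad \rho_\kappa=w_\kappa*|u_\kappa|^2 .
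$$
A bump function $m$ adapted to $\kappa$ has kernel $O(w_\kappa)$, and $w_\kappa*w_\kappa\le Cw_\kappa$. Hence
$$
w_\kappa*|m(D)u_\kappa|^2\le C\rho_\kappa,\tag{2.4}
$$
with $C$ independent of $\varepsilon$. Define $v_{\kappa'}$, $w_{\kappa'}$ and $\rho'_{\kappa'}$ in the same way, with $\mu$ in place of $\lambda$.

Write $\kappa\sim\kappa'$ if $\kappa\times\kappa'$ meets the support of $b$. Each box is related to a bounded number of others. The symbol $b$, cut off smoothly to a neighborhood of $\kappa\times\kappa'$, has kernel $O(w_\kappa\otimes w_{\kappa'})$. Therefore
$$
|B(u,v)|\le C\sum_{\kappa\sim\kappa'}(\rho_\kappa\,\rho'_{\kappa'})^{1/2}.\tag{2.5}
$$

If $\theta<2\mu^{-1/2}$, then
$$\|\rho'_{\kappa'}\|_\infty\le C\mu^4\theta^3\|v_{\kappa'}\|_2^2\le C\mu^2\theta^{-1}\|v_{\kappa'}\|_2^2,$$
and (2.2) follows from the Schwarz inequality. We may thus assume that $b=0$ where $\angle\le\theta/2$. For small $\varepsilon$, related boxes then satisfy $\angle(\omega_\kappa,\omega_{\kappa'})\ge\theta/4$.

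Tile $\mathbb R^4$ by cubes $I$ of side $\varepsilon\theta$, with centers $z_I$. Let $\|\cdot\|_I$ be the norm of $L^2(\varpi)$ with $z_0=z_I$. Set
$$
e_I(u)=\theta^{-1}\|u\|_I^2+\theta\lambda^{-2}\|Pu\|_I^2,\qquad e_I'(v)=\theta^{-1}\|v\|_I^2+\theta\mu^{-2}\|Pv\|_I^2 .
$$
The main step is to show that
$$
\int_I\rho_\kappa\,\rho'_{\kappa'}\le C\mu^2\,e_I(u_\kappa)\,e'_I(v_{\kappa'}),\qquad\kappa\sim\kappa'.\tag{2.6}
$$

Let us first see that this suffices. Apply Lemma 2.2, with $r=(\theta\lambda)^{-1}\le\theta$, to the $\ell^2$-valued multiplier formed by the partition of unity. We get
$$\sum_\kappa\|u_\kappa\|_I^2\le C\|u\|_I^2,\qquad\sum_\kappa\|Pu_\kappa\|_I^2\le C\|Pu\|_I^2+C\theta^{-2}\lambda^2\|u\|_I^2 .$$
Thus $\sum_\kappa e_I(u_\kappa)\le Ce_I(u)$, and similarly for $v$. By (2.5), (2.6) and the Schwarz inequality,
$$\|B(u,v)\|_{L^2(I)}^2\le C\mu^2e_I(u)\,e'_I(v).$$
Now $\sum_Ie_I(u)\le C\theta^{-1}\|u\|_\lambda^2$. Also $\|v\|_I^2\le C\theta\|v\|^2_{L^\infty_tL^2_x}$, so $\sup_Ie'_I(v)\le C\|v\|_\mu^2$ by (2.1). Summing over $I$ gives (2.2).

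To prove (2.6), we drop the subscripts on $\rho,\rho',\omega,\omega'$ and introduce the averaged charge current
$$
J^\alpha=|\xi_\kappa|^{-1}g^{\alpha\beta}\;w_\kappa*\operatorname{Im}(\bar u_\kappa\,\partial_\beta u_\kappa).
$$
Decompose
$$D=|\xi_\kappa|\,\omega+(\omega\cdot D-|\xi_\kappa|)\,\omega+D^\perp .$$
On $\kappa$ the symbols of the last two terms are $O(\varepsilon\lambda)$ and $O(\varepsilon\theta\lambda)$. Also $g=g(z_I)+O(\varepsilon\theta)$ on $5I$. Hence (2.4) shows that on $5I$
$$
J=sX+O(\varepsilon\theta\rho),\qquad X=g(z_I)\,\omega,\qquad s=(1+O(\varepsilon))\rho,\tag{2.7}
$$
where $s$ is a scalar function and the constants do not depend on $\varepsilon$. The current $J'$ of $v_{\kappa'}$ has the same form, with $X'=g(z_I)\omega'$. Since $g$ and $g^{-1}$ are bounded, $|X|\approx|X'|\approx1$ and $|X\wedge X'|\ge c\theta$.

Choose $0\le\chi\le1$, equal to $1$ on $3I$ and supported in $5I$, with $|\partial\chi|\le C/(\varepsilon\theta)$. Let $\Pi$ be the plane spanned by $X$ and $X'$. For $y\in\Pi$ let
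$$\bar\rho(y)=\int_{\Pi^\perp}(\chi\rho)(y+h)\,dh,\qquad\bar J(y)=\int_{\Pi^\perp}\operatorname{pr}_\Pi(\chi J)(y+h)\,dh,$$
and define $\bar\rho'$, $\bar J'$ likewise. We now fix $\varepsilon$ so small that (2.7) has the following two consequences.

- The determinant $\bar J\wedge\bar J'$ has a fixed sign, and its absolute value is at least $c\theta\bar\rho\bar\rho'$.
- The components of $\bar J$ and $\bar J'$ along an axis making an angle at most $\pi/4$ with both lines $\mathbb RX$, $\mathbb RX'$ have fixed signs.

Since $\operatorname{div}\bar J=\int_{\Pi^\perp}\operatorname{div}(\chi J)$, Lemma 2.3 gives
$$
\theta\int_\Pi\bar\rho\,\bar\rho'\le C\|\operatorname{div}(\chi J)\|_1\,\|\operatorname{div}(\chi J')\|_1.\tag{2.8}
$$

Next we bound the divergences. A derivative falling on $\chi$ or on $g$ contributes $O(\theta^{-1}\rho)$. As $g$ is real and symmetric, the remaining term is
$$\chi\,|\xi_\kappa|^{-1}g^{\alpha\beta}\,w_\kappa*\operatorname{Im}(\bar u_\kappa\,\partial_\alpha\partial_\beta u_\kappa).$$
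Moving $g$ inside the convolution produces $Pu_\kappa$, with an error bounded by $C\lambda^{-1}(|z|w_\kappa)*|u_\kappa\,\partial^2u_\kappa|$. Because $\theta^2\lambda\ge1$, convolution with $w_\kappa$ or with $\theta\lambda|z|w_\kappa$ is bounded on $L^1(\varpi)$. Consequently
$$
\|\operatorname{div}(\chi J)\|_1\le C\theta^{-1}\|u_\kappa\|_I^2+C\lambda^{-1}\|u_\kappa\|_I\|Pu_\kappa\|_I\le Ce_I(u_\kappa),\tag{2.9}
$$
and similarly $\|\operatorname{div}(\chi J')\|_1\le Ce'_I(v_{\kappa'})$.

Finally, $\rho'(z)\le C\rho'(z+h)$ whenever $\mu|\omega'\cdot h|+\theta\mu|h|\le1$. The plane $\Pi^\perp$ contains a direction orthogonal to $\omega'$. Hence such $h\in\Pi^\perp$ with $|h|\le\varepsilon\theta$ fill an area at least $c(\mu^2\theta)^{-1}$. It follows that $\rho'(z)\le C\mu^2\theta\,\bar\rho'(\operatorname{pr}_\Pi z)$ for $z\in I$, and so
$$\int_I\rho\rho'\le C\mu^2\theta\int_\Pi\bar\rho\,\bar\rho' .$$
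With (2.8) and (2.9), this proves (2.6). $\square$

## 3. Null form estimates for Lipschitz metrics.

In this section we prove Theorem 1.2. Denote the two factors on the right of (1.6) by $\|u\|_{X^1}$ and $\|v\|_{X^2}$.

We shall use the commutator theorem of Calderón and of Coifman and Meyer [3]. It states that $[a(D),g]$ is bounded on $L^2$ if $g$ is Lipschitz and $|\partial^\gamma a|\le C_\gamma\langle\xi\rangle^{1-|\gamma|}$. If $m$ is a symbol of order zero, then
$$[m(D),g]\partial=[m(D)\partial,g]-m(D)(\partial g)$$
is bounded as well. It follows that symbols of order $0$ map $X^1$ to $X^1$, and symbols of order $1$ map $X^2$ to $X^1$. Since $\partial P=P\partial+(\partial g)\partial^2$, symbols of order $-1$ map $X^1$ to $X^2$.

We first dispose of $Q_0$. Let $u_0=(1-\Delta_z)^{-1}u$ and $U_\gamma=-\partial_\gamma u_0\in X^2$, so that $u=u_0+\sum_\gamma\partial_\gamma U_\gamma$. Then
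$$
Q_0(u,v)=Q_0(u_0,v)+\sum_\gamma\Big(g^{\alpha\beta}Q_{\gamma\beta}(\partial_\alpha U_\gamma,v)+PU_\gamma\,\partial_\gamma v\Big).
$$
The functions $\partial u_0$, $PU_\gamma$ and $\partial v$ lie in $H^1(\mathbb R^4)\subset L^4$, and $\partial_\alpha U_\gamma\in X^1$. It therefore suffices to treat $Q=Q_{\alpha\beta}$.

Make Littlewood–Paley decompositions of $u$ and $v$. The parts with $|\xi|\le2$ have bounded gradients and can be discarded. Let $u_\lambda,v_\mu$ be the remaining pieces, and put
$$d_\lambda=\lambda\|u_\lambda\|_\lambda,\qquad c_\mu=\mu^2\|v_\mu\|_\mu .$$
Applying the mapping properties above to sums of the Littlewood–Paley symbols with random signs, we obtain
$$
\sum d_\lambda^2\le C\|u\|_{X^1}^2,\qquad\sum c_\mu^2\le C\|v\|_{X^2}^2.\tag{3.1}
$$

Fix a smooth function $\phi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $Q^\sigma$ be the bilinear multiplier whose symbol is that of $Q$ times $\phi(\angle/\sigma)$, so that $Q^1=Q$.

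Suppose that $\mu\le\lambda$, and let $\theta_0$ be the power of two in $[\mu^{-1/2},2\mu^{-1/2})$. After inserting radial cutoffs, the symbols of $Q^\theta-Q^{\theta/2}$ for $\theta>\theta_0$, and of $Q^\theta$ for $\theta=\theta_0$, are $C\lambda\mu\theta$ times symbols to which Proposition 2.1 applies. Summing a geometric series, we find that for any $u,v$ of frequencies $\lambda\ge\mu$,
$$
\|Q^\sigma(u,v)\|_2\le C\sigma^{1/2}\lambda\mu^2\|u\|_\lambda\|v\|_\mu,\qquad\mu^{-1/2}\le\sigma\le1.\tag{3.2}
$$

By (3.2) and symmetry,
$$\|Q(u_\lambda,v_\mu)\|_2\le C\min(1,\lambda/\mu)\,d_\lambda c_\mu .$$
This is summable over $\mu>\lambda/8$ by Schur's test. The sums $\sum_{\mu\le\lambda/8}Q(u_\lambda,v_\mu)$ have Fourier support in $\lambda/4\le|\xi|\le4\lambda$, so they are almost orthogonal in $\lambda$. By (3.1) and Schur's test again, Theorem 1.2 is a consequence of the following lemma.

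**Lemma 3.1.** *Let $u$ have frequency $\lambda$, with $\lambda\|u\|_\lambda=1$, and put $y_\mu=Q(u,v_\mu)$. There is a constant $\gamma_0>0$ such that*
$$|\langle y_\nu,y_\mu\rangle|\le C(\mu/\nu)^{\gamma_0}c_\mu c_\nu,\qquad\mu\le\nu\le\lambda/8 .$$

**Proof.** We first claim that
$$
\|y_\mu\|_2\le Cc_\mu,\qquad\|Py_\mu\|_2\le C\lambda\mu\,c_\mu.\tag{3.3}
$$
The first bound is (3.2). For the second, we write
$$Py_\mu=g^{\alpha\beta}\big(Q(\partial_\alpha\partial_\beta u,v_\mu)+2Q(\partial_\alpha u,\partial_\beta v_\mu)+Q(u,\partial_\alpha\partial_\beta v_\mu)\big).$$
The last two terms are bounded using (3.2) and (2.3). The first has norm at most $C\|P\partial u\|_2\|\partial v_\mu\|_\infty\le C\lambda\mu^{1/2}c_\mu$, by (2.1) and (2.3).

We next show that $y_\nu$ is, up to small errors, $P$ applied to functions of size $(\lambda\nu)^{-1}$. Let $\nu^{-1/2}\le\sigma\le1$. Below, $K$ denotes an absolute constant which may increase from line to line. Write
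$$y_\nu=Q^\sigma(u,v_\nu)+\lambda\nu\,B(u,v_\nu).$$
The first term has norm at most $C\sigma^{1/2}c_\nu$. The symbol $b$ of $B$ is supported where $|\xi|\approx\lambda$, $|\eta|\approx\nu$ and $\angle\ge\sigma$. Any fixed number of its derivatives in $(\xi/\lambda,\eta/\nu)$ are $O(\sigma^{-K})$.

For a matrix $g$ as in (1.5), let
$$q_1=\lambda^{-2}g(\xi,\xi),\qquad q_2=(\lambda\nu)^{-1}g(\xi,\eta),\qquad q_3=\nu^{-2}g(\eta,\eta).$$
The plane spanned by $\xi$ and $\eta$ contains a unit covector $e$ with $e_0=0$, and $|g(e,e)|\ge M^{-1}$. On the support of $b$, the coefficients of $e$ in the basis $\xi/\lambda,\eta/\nu$ are $O(1/\sigma)$. Hence $|q|\ge c\sigma^2$ there, and
$$b=\sum_{i=1}^3q_ib_i,\qquad b_i=b\,q_i/|q|^2 .$$

Cut $b_i$ off to a small neighborhood of the compact set of matrices allowed by (1.5), and expand it in a Fourier series in the ten entries of $g$. Substituting $g=g(z)$, we get
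$$b_i=\sum_{k\in\mathbb Z^{10}}a_k(z)\,b_{i,k}(\xi,\eta),\qquad|a_k|=1,\quad|\partial a_k|\le C\langle k\rangle .$$
The $b_{i,k}$ are supported in the support of $b$, and their rescaled derivatives are $O(A_k)$, where $A_k=\sigma^{-K}\langle k\rangle^{-12}$. If $B_{i,k}$ are the corresponding operators, then
$$
\lambda\nu B(u,v_\nu)=-\sum_ka_kg^{\alpha\beta}\Big(\frac\nu\lambda B_{1,k}(\partial_\alpha\partial_\beta u,v_\nu)+B_{2,k}(\partial_\alpha u,\partial_\beta v_\nu)+\frac\lambda\nu B_{3,k}(u,\partial_\alpha\partial_\beta v_\nu)\Big).
$$
With $h_k=B_{2,k}(u,v_\nu)$, the Leibniz rule gives
$$2g^{\alpha\beta}B_{2,k}(\partial_\alpha u,\partial_\beta v_\nu)=Ph_k-g^{\alpha\beta}B_{2,k}(\partial_\alpha\partial_\beta u,v_\nu)-g^{\alpha\beta}B_{2,k}(u,\partial_\alpha\partial_\beta v_\nu).$$

The kernel of $B_{i,k}$ is bounded by $CA_k\lambda^4\nu^4\langle\lambda z\rangle^{-6}\langle\nu z'\rangle^{-6}$. We move the Lipschitz factor $g$ inside, and use Young's inequality and (2.1). This gives
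$$
\begin{aligned}
\|g^{\alpha\beta}B_{i,k}(\partial_\alpha\partial_\beta u,v_\nu)\|_2&\le CA_k\big(\|Pu\|_2+\lambda\|u\|_2\big)\|v_\nu\|_\infty\le CA_k\nu^{-1/2}c_\nu,\\
\|g^{\alpha\beta}B_{i,k}(u,\partial_\alpha\partial_\beta v_\nu)\|_2&\le CA_k\|u\|_{L^\infty_tL^2_x}\,\nu^{3/2}\big(\|Pv_\nu\|_2+\nu\|v_\nu\|_2\big)\le CA_k\lambda^{-1}\nu^{1/2}c_\nu .
\end{aligned}
$$
We conclude that
$$
y_\nu=-\tfrac12\sum_ka_kPh_k+r,\qquad\|r\|_2\le C\big(\sigma^{1/2}+\sigma^{-K}\nu^{-1/2}\big)c_\nu.\tag{3.4}
$$
Moreover, Proposition 2.1, summed over the angles $\theta\ge\sigma$, shows that
$$\|h_k\|_2\le CA_k\,\nu\|u\|_\lambda\|v_\nu\|_\nu=CA_k(\lambda\nu)^{-1}c_\nu .$$

We now integrate by parts, using
$$\int a_k\big(Ph_k\,\bar y_\mu-h_k\,P\bar y_\mu\big)=-\int\partial_\alpha(a_kg^{\alpha\beta})\big(\partial_\beta h_k\,\bar y_\mu-h_k\,\partial_\beta\bar y_\mu\big).$$
Both $h_k$ and $y_\mu$ have Fourier support in $|\xi|\le C\lambda$. So (3.3) yields
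$$|\langle a_kPh_k,y_\mu\rangle|\le C\langle k\rangle\,\lambda\mu\,c_\mu\|h_k\|_2\le C\langle k\rangle A_k\,(\mu/\nu)\,c_\mu c_\nu .$$
Summing in $k$ and using (3.4), we obtain
$$|\langle y_\nu,y_\mu\rangle|\le C\big(\sigma^{1/2}+\sigma^{-K}(\mu/\nu)^{1/2}\big)c_\mu c_\nu .$$
The choice $\sigma\approx(\mu/\nu)^{1/(2K+2)}$ completes the proof of the lemma, and of Theorem 1.2. $\square$

Since $\partial$ maps $X^2$ to $X^1$, differentiating $Q(u,v)$ and applying (1.6) also gives
$$
\|Q(u,v)\|_{H^1}\le C\|u\|_{X^2}\|v\|_{X^2}.\tag{3.5}
$$
For $Q_0$, the extra term $(\partial g)\,\partial u\,\partial v$ is handled by $H^1\subset L^4$.

## 4. Estimates outside of obstacles and local existence.

**Proof of Theorem 1.1.** We begin with the case $\Box u=\Box v=0$. By density we may assume that both are $H^2$ solutions. Near a boundary point, use boundary normal coordinates $y$ with $\mathcal O=\{y_3>0\}$. Then
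$$\Box=P-b^3\partial_3-\sum_{a=1}^2b^a\partial_a,\qquad P=\partial_t^2-\partial_3^2-\sum_{a,a'=1}^2h^{aa'}(y)\,\partial_a\partial_{a'} .$$
Extend $h^{aa'}$ evenly in $y_3$, and patch it to a constant matrix outside the chart. The resulting metric satisfies (1.5).

In the Dirichlet case, take a cutoff $\chi(t,y)$ supported in the chart, with $2\partial_3\chi=b^3\chi$ on $y_3=0$. For example, multiply a product cutoff by $\exp(y_3b^3(y_1,y_2,0)/2)$. Now $P(\chi v)$ is a combination of $v$ and $\partial v$, and its boundary value is
$$(b^3\chi-2\partial_3\chi)\,\partial_3v=0 .$$
Hence the odd extension of $\chi v$ lies in $X^2$, with norm at most $C\|v\|_{(2)}$. The odd extension of $\chi u$ has $X^k$ norm at most $C\|u\|_{(k)}$ for $k=1,2$.

In the Neumann case we take $\partial_3\chi=0$ on $y_3=0$ and extend evenly, with the same result. Away from the boundary we use a single cutoff and the Minkowski metric.

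The form $Q_0$ is invariant under changes of coordinates, and the $Q_{\alpha\beta}$ are the components of $du\wedge dv$. Also, $Q(\chi u,\chi v)-\chi^2Q(u,v)$ is a combination of $u\,\partial v$, $v\,\partial u$ and $uv$, which are controlled by Sobolev's inequality. Thus (1.3) and (1.4) follow from (1.6) and (3.5), using finitely many cutoffs.

We turn to inhomogeneous equations. Suppose that $\Box v=F$ and $\|v\|_{(2)}<\infty$. Let $h=(1-\Delta)^{-1}F$, with the given boundary condition. By elliptic regularity, the norms of $h$ in $L^\infty_tH^2\cap L^1_tH^3$ and of $\partial_th$ in $L^1_tH^2$ are at most $C\|v\|_{(2)}$. We have
$$\partial_t(v-h)=\partial_tv-\partial_th,\qquad\partial_t(\partial_tv)=\Delta(v-h)+h .$$
Let $v^0$ be the homogeneous solution with data $(v-h,\partial_tv)(0)$. Let $v^s$ be the one with data $(-\partial_th(s),h(s))$ at time $s$. Duhamel's formula for this system gives, for $|\alpha|\le2$,
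$$
\partial^\alpha v=\partial^\alpha v^0+\int_0^t\partial^\alpha v^s\,ds+r_\alpha,\qquad|r_\alpha|\le C|\nabla^{\le|\alpha|}h|.\tag{4.1}
$$
Since
$$\|\nabla^{\le1}h\|_\infty^2+\|\nabla^{\le2}h\|_3^2\le C\|h\|_{H^2}\|h\|_{H^3},$$
the remainder $r_\alpha$ lies in $L^2_tL^\infty_x$ if $|\alpha|=1$, and in $L^2_tL^3_x$ if $|\alpha|=2$.

For (1.3) we insert (4.1) for $v$ and the ordinary Duhamel formula for $u$. For (1.4) we insert (4.1) for both. The terms without remainders are bounded by Minkowski's inequality and the homogeneous case. A first order remainder is multiplied by a function in $L^\infty_tL^2_x$, and a second order remainder by a function in $L^\infty_tL^6_x$. All of these products are bounded in $L^2(S_T)$ as required. $\square$

**Proof of Theorem 1.3(a).** Let $D$ be the norm of the data, and let $F_0$ be the value of $\mathcal N(du,du)$ at $t=0$ that the data determine. Then $\|F_0\|_2\le CD^2$.

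For $F\in H^1(S_T)$ with $F(0)=F_0$, let $u_F$ solve the linear problem with forcing term $F$. Two such solutions satisfy
$$\|u_F\|_{(2)}\le C\big(D+D^2+T^{1/2}\|F\|_{H^1}\big),\qquad\|u_F-u_G\|_{(2)}\le CT^{1/2}\|F-G\|_{H^1}.$$
By (1.4), for small $T$ the map $F\mapsto\mathcal N(du_F,du_F)$ is a contraction on the set of such $F$ with $\|F\|_{H^1}\le C(D+D^2)^2$. This set is nonempty, since it contains the nonlinearity evaluated on the homogeneous solution. The same difference estimate, used on short intervals, gives uniqueness. $\square$

## 5. Global existence.

We now assume (1.7), and after a dilation we may suppose that $\mathcal K\subset\{|x|<1\}$. We first recall the facts about the conformal method that we need. They may be found in [2] and in Section 2 of [7] or [8].

The Penrose map is given by $\tau\pm R=2\arctan(t\pm|x|)$. It sends $\mathbb R_+\times\mathbb R^3$ onto the part $R<\pi-\tau$ of the cylinder $\mathcal C=[0,\pi)\times S^3$, where $R$ is the distance to the north pole. Put
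$$\delta=\pi-\tau,\qquad\Omega=2\langle t+|x|\rangle^{-1}\langle t-|x|\rangle^{-1},\qquad L=\partial_\tau^2-\Delta_{S^3}+1 .$$
Let $\Gamma$ denote $\partial_\tau$ and the six rotation fields of $S^3$. For solutions we write $\tilde u=\Omega^{-1}u$, and for forcing terms $\tilde F=\Omega^{-3}F$.

(i) The equation $\Box u=F$ is equivalent to $L\tilde u=\tilde F$. The volume form of $\mathcal C$ is $\Omega^4dt\,dx$. Data in $H^{2,1}\times H^{1,2}$ become data in $H^2(S^3)\times H^1(S^3)$.

(ii) Where $|x|\le A$, we have $\Omega\approx\delta^2\approx\langle t\rangle^{-2}$ and $R\le C\delta^2$. In this region the fields $\partial$ and $\delta^2\Gamma$ are combinations of each other, with coefficients that are bounded together with their derivatives in $(t,x)$.

(iii) The expression $\mathcal Q(\tilde u,\tilde v)=\Omega^{-3}Q(u,v)$ extends to $\mathbb R\times S^3$ as a sum of terms
$$a\,\bar Q(\tilde u,\tilde v),\qquad b\,\tilde u\,\Gamma\tilde v,\qquad b\,\tilde v\,\Gamma\tilde u,\qquad c\,\tilde u\tilde v,$$
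with smooth coefficients. Here $\bar Q$ is the metric null form of the cylinder, or one of the forms $\Gamma_j\tilde u\,\Gamma_k\tilde v-\Gamma_k\tilde u\,\Gamma_j\tilde v$. At the point $\tau=\pi$, $R=0$, each $a$ vanishes to second order and each $b$ vanishes. See [7, Proposition 2.4].

Let $\zeta=\phi(R/\delta)$, which equals $1$ on the image of Minkowski space. For $s=\pi/2,\pi/4,\dots$, let $\mathcal C_s=\{s\le\delta\le2s\}$ and
$$
E_1(\tilde v)=\|\tilde v(0)\|_{H^1}+\|\partial_\tau\tilde v(0)\|_2+\int_0^{\pi-s}\|L\tilde v\|_2\,d\tau,
$$
$$
E_2(\tilde v)=\sum_{|\alpha|\le1}E_1(\Gamma^\alpha\tilde v),\qquad\mathcal E_s=E_1+s^2E_2 .
$$

**Lemma 5.1.** *For functions on $\mathcal C$ we have*
$$
\sum_{|\alpha|\le1}\big\|(s^2\Gamma)^\alpha\big(\zeta\mathcal Q(\tilde v,\tilde w)\big)\big\|_{L^2(\mathcal C_s)}\le C\mathcal E_s(\tilde v)\,\mathcal E_s(\tilde w),\tag{5.1}
$$
$$
s\|\tilde v\|_{L^\infty(\mathcal C_s)}+\|\langle t\rangle\partial^{\le2}v\|_{L^2(\mathcal C_s\cap\{|x|\le A\};\,dt\,dx)}\le C_A\mathcal E_s(\tilde v).\tag{5.2}
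$$

**Proof.** Theorem 1.2, in local charts, and Duhamel's formula give
$$\|\bar Q(\tilde v,\tilde w)\|_{L^2(\mathcal C_s)}\le CE_1(\tilde v)E_2(\tilde w).$$
The $\Gamma$ are Killing fields spanning a Lie algebra, so we also have $\|\Gamma\bar Q(\tilde v,\tilde w)\|_{L^2(\mathcal C_s)}\le CE_2(\tilde v)E_2(\tilde w)$. By the energy and Sobolev inequalities, at each time $\tau\le\pi-s$,
$$\|\tilde v\|_6+\|\Gamma^{\le1}\tilde v\|_2+s\big(\|\tilde v\|_\infty+\|\Gamma\tilde v\|_3\big)+s^2\big(\|\Gamma\tilde v\|_6+\|\Gamma^2\tilde v\|_2\big)\le C\mathcal E_s(\tilde v).$$
On $\mathcal C_s$, the coefficients $\zeta a$, $\zeta b$, $\zeta c$ are $O(s^2)$, $O(s)$, $O(1)$ respectively, and applying $\Gamma$ costs a factor $s^{-1}$. Hölder's inequality now gives (5.1). We have also obtained the first part of (5.2).

For the second part, let $\Pi_k$ be the projection onto spherical harmonics of degree $k$, and let $\mathcal B$ be a ball of radius $r$ in $S^3$. Then
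$$\Pi_k=\frac2\pi\int_0^\pi\cos((k+1)\tau)\cos\big(\tau\sqrt{1-\Delta_{S^3}}\big)\,d\tau .$$
By Huygens' principle, only $\tau\le2r$ contributes to $1_{\mathcal B}\Pi_k1_{\mathcal B}$. Hence $\|\Pi_k\|_{L^2\to L^2(\mathcal B)}\le Cr^{1/2}$. We also have $\|\Pi_k\|_{L^2\to L^\infty}\le C(k+1)$. Orthogonality of the functions $e^{\pm i(k+1)\tau}$ on $[0,2\pi]$ and Duhamel's formula then give
$$r^{-3/2}\|\tilde v\|_{L^2([0,\pi-s]\times\mathcal B)}+r^{-1/2}\|\Gamma\tilde v\|_{L^2([0,\pi-s]\times\mathcal B)}\le CE_1(\tilde v).$$
Center $\mathcal B$ at the north pole and take $r=Cs^2$. By (i) and (ii), the second term of (5.2) is at most
$$Cs^{-3}\sum_{k\le2}s^{2k}\|\Gamma^k\tilde v\|_{L^2([0,\pi-s]\times\mathcal B)}\le C(E_1+s^2E_2).\qquad\square$$

We shall iterate in the space $Y$ of functions $\tilde F$ on the complement in $\mathcal C$ of the image of $\mathbb R_+\times\mathcal K$, with the norm
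$$\|\tilde F\|_Y=\sum_{|\alpha|\le1}\|\delta^{1/4+2|\alpha|}\Gamma^\alpha\tilde F\|_{L^2}.$$
By (ii), the part of this norm coming from $|x|\le A$ is comparable to $\|\langle t\rangle^{7/4}\partial^{\le1}F\|_{L^2(|x|\le A)}$. Also, $\tilde F\in Y$ implies that $F\in H^1(S_T)$ for all $T$.

Given $\tilde F\in Y$ and data $(f_0,f_1)$, let $u$ solve the linear Dirichlet problem $\Box u=F$, and set
$$N=\|f_0\|_{H^{2,1}}+\|f_1\|_{H^{1,2}}+\|\tilde F\|_Y .$$
Fix a smooth function $\chi(x)$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. We regard it as zero outside the image of Minkowski space. Let $\tilde w_*$ solve $L\tilde w_*=(1-\chi)\tilde F$ on $\mathcal C$, with the data corresponding to $(1-\chi)(f_0,f_1)$. The Schwarz inequality gives $E_1(\tilde w_*)\le CN$ and $E_2(\tilde w_*)\le Cs^{-7/4}N$. Hence
$$
\mathcal E_s(\tilde w_*)\le CN.\tag{5.3}
$$

**Lemma 5.2.** *For each $A$ and all $\ell\ge1$,*
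$$
\|\langle t\rangle^2\partial^{\le2}u\|_{L^2(0\le t\le\ell,\ |x|\le A)}\le C_A\,\ell N.\tag{5.4}
$$

**Proof.** By (5.2) and (5.3), summed over $s\ge c/\ell$, this bound holds for $w_*$. The function $u^r=u-(1-\chi)w_*$ solves the Dirichlet problem with forcing term
$$G=\big(1-(1-\chi)^2\big)F+[\Box,\chi]w_* .$$
Both $G$ and the data of $u^r$ are supported in $|x|\le2$. Apply (1.7) and Duhamel's formula to $u^r$ and to $\partial_tu^r$. Then use Poincaré's inequality, and elliptic regularity for $\Delta u^r=\partial_t^2u^r-G$. This gives
$$\|\partial^{\le2}u^r(t)\|_{L^2(|x|\le A)}\le Ce^{-ct}N+C\|G(t)\|_2+C\int_0^te^{-c(t-t')}\|\partial^{\le1}G(t')\|_2\,dt' .$$
Since $\|\langle t\rangle^2\partial^{\le1}G\|_{L^2(0\le t\le\ell)}\le C\ell N$, Young's inequality proves (5.4). $\square$

**Proof of Theorem 1.3(b).** For integers $j\ge0$, let $b_j$ be the sum of the $L^2$ norms of $\partial^{\le2}u$ and $\partial^{\le1}F$ over the set where $t\ge0$, $|t-j|\le2$ and $|x|\le4$. When $j=0$ we add $N$. By (5.4),
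$$
\sum_{j\le\ell}\langle j\rangle^4b_j^2\le C\ell^2N^2 .
$$
In particular,
$$
\langle j\rangle b_j\le CN,\qquad\sum_{j\le\ell}\langle j\rangle^2b_j^2\le CN^2\log(2+\ell).\tag{5.5}
$$

The function $U=(1-\chi)u$ solves $\Box U=(1-\chi)F-[\Box,\chi]u$ without an obstacle. Take a partition of unity $\psi(t-j)$ with $\psi\in C_0^\infty((-1,1))$. Let $\tilde w_j$ be the solution on $\mathcal C$ of
$$L\tilde w_j=-\Omega^{-3}\psi(t-j)[\Box,\chi]u$$
with zero data. Then $\tilde U=\tilde w_*+\sum_j\tilde w_j$ extends $\Omega^{-1}U$ to all of $\mathcal C$.

The forcing term of $\tilde w_j$ is supported in a $\tau$-interval of length $O(\langle j\rangle^{-2})$. By (ii), therefore,
$$E_1(\tilde w_j)\le C\langle j\rangle b_j,\qquad E_2(\tilde w_j)\le C\langle j\rangle^3b_j .$$
Also $\tilde w_j$ vanishes for $\delta\ge s$ unless $j\le C/s$. Using (5.5), we obtain
$$
\mathcal E_s(\tilde w_j)\le CN,\qquad\sum_j\mathcal E_s(\tilde w_j)^2\le CN^2\log(2\pi/s).\tag{5.6}
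$$
By Huygens' principle, $\tilde w_j$ is supported where $|\tan((\tau-R)/2)-j|\le3$. These sets have bounded overlap.

Now let $u'$, $U'$, $N'$, $b_j'$ come from a second choice of data and forcing term, and define
$$
\tilde H=\zeta\mathcal Q(\tilde U,\tilde U')+\Omega^{-3}\big(Q(\chi u,u')+Q(U,\chi u')\big).
$$
On the image of $\mathbb R_+\times\mathcal O$, this equals $\Omega^{-3}Q(u,u')$. We claim that
$$
\|\tilde H\|_Y\le CNN'.\tag{5.7}
$$

Consider the first term. By bounded overlap, its square is bounded pointwise by $C\sum_{j,k}|\zeta\mathcal Q(\tilde w_j,\tilde w'_k)|^2$, where the indices may take the value $*$. The same holds after applying $\Gamma$. By (5.1), (5.3) and (5.6), the part of its $Y$ norm coming from $\mathcal C_s$ is at most $Cs^{1/4}\log(2\pi/s)NN'$. This is summable in $s$.

The expression $Q(\chi u,u')+Q(U,\chi u')$ is supported in $|x|\le2$. Apply (1.4) to the two factors, cut off smoothly to $|x|\le4$ and, if $j\ge1$, to $t\ge j-1$. This shows that its $H^1$ norm over $j\le t\le j+1$ is at most $Cb_jb'_j$. By (5.5),
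$$\sum_j\langle j\rangle^{7/2}b_j^2\,b_j'^2\le CN'^2\sum_j\langle j\rangle^{3/2}b_j^2\le CN^2N'^2,$$
which proves (5.7).

The function $\tilde H$ depends bilinearly on the two sets of data and forcing terms. Form the combination of such terms prescribed by $\mathcal N$, with $u'=u$. For small data, (5.7) shows that the resulting map of $\tilde F$ is a contraction on a small ball in $Y$. Its fixed point gives a global solution of (1.1), which agrees with the solution of part (a) by uniqueness.

It remains to check the decay. By (5.2), (5.3), (5.6) and bounded overlap, $|\tilde U|\le CN/\delta$. Since $\Omega/\delta\le C\langle t+|x|\rangle^{-1}$, this gives the required bound for $U$. For $j\le t\le j+1$, the energy and Sobolev inequalities give $|\chi u|\le Cb_j\le CN/\langle j\rangle$. This completes the proof. $\square$

The same decomposition, without weights, gives a global version of Theorem 1.1.

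**Proposition 5.3.** *If $\mathcal K$ is non-trapping, then (1.3) holds with $T=\infty$ for solutions of the homogeneous Dirichlet problem.*

**Proof.** For $k=1,2$, free waves in $\mathbb R^3$ satisfy the standard local energy bound
$$\|\partial^{\le k}w\|_{L^2(\mathbb R_+\times\{|x|\le A\})}\le C_A\|w\|_{(k)} .$$
The proof of Lemma 5.2 transfers this bound to Dirichlet waves. So the local norms $b_j$, taken with one derivative for $u$ and two for $v$, are square summable.

Write $(1-\chi)u=w_*+\sum_jw_j$ as above, now in Minkowski space, and do the same for $v$. By Huygens' principle the $w_j$ have supports with bounded overlap. The global Minkowski estimate [10],
$$\|Q(w,w')\|_{L^2(\mathbb R_+\times\mathbb R^3)}\le C\big(\|\partial w(0)\|_2+\|\Box w\|_{L^1_tL^2_x}\big)\big(\|\partial w'(0)\|_{H^1}+\|\Box w'\|_{L^1_tH^1_x}\big),$$
applied to each pair of terms, then bounds $Q((1-\chi)u,(1-\chi)v)$. What remains is supported in $|x|\le2$. It is bounded by applying (1.3) on unit time intervals and summing the squares. $\square$

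## References

[1] M. D. Blair, H. F. Smith and C. D. Sogge, *Strichartz estimates for the wave equation on manifolds with boundary*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009).

[2] D. Christodoulou, *Global solutions of nonlinear hyperbolic equations for small initial data*, Comm. Pure Appl. Math. 39 (1986).

[3] R. Coifman and Y. Meyer, *Commutateurs d'intégrales singulières et opérateurs multilinéaires*, Ann. Inst. Fourier 28 (1978).

[4] V. Georgiev and P. P. Schirmer, *Global existence of low regularity solutions of non-linear wave equations*, Math. Z. 219 (1995).

[5] M. Ifrim and D. Tataru, *Global solutions for 1D cubic defocusing dispersive equations: Part I*, Forum Math. Pi 11 (2023).

[6] O. Ivanovici, *Counterexamples to the Strichartz inequalities for the wave equation in general domains with boundary*, J. Eur. Math. Soc. 14 (2012).

[7] M. Keel, H. F. Smith and C. D. Sogge, *On global existence for nonlinear wave equations outside of convex obstacles*, Amer. J. Math. 122 (2000); arXiv:math/9912201.

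[8] M. Keel, H. F. Smith and C. D. Sogge, *Global existence for a quasilinear wave equation outside of star-shaped domains*, J. Funct. Anal. 189 (2002).

[9] S. Klainerman, *The null condition and global existence to nonlinear wave equations*, Lectures in Appl. Math. 23 (1986).

[10] S. Klainerman and M. Machedon, *Space-time estimates for null forms and the local existence theorem*, Comm. Pure Appl. Math. 46 (1993).

[11] S. Klainerman, I. Rodnianski and T. Tao, *A physical space approach to wave equation bilinear estimates*, J. Anal. Math. 87 (2002).

[12] P. D. Lax, C. S. Morawetz and R. S. Phillips, *Exponential decay of solutions of the wave equation in the exterior of a star-shaped obstacle*, Comm. Pure Appl. Math. 16 (1963).

[13] H. Lindblad, *Counterexamples to local existence for semi-linear wave equations*, Amer. J. Math. 118 (1996).

[14] R. B. Melrose, *Singularities and energy decay in acoustical scattering*, Duke Math. J. 46 (1979).

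[15] J. Metcalfe and C. D. Sogge, *Hyperbolic trapped rays and global existence of quasilinear wave equations*, Invent. Math. 159 (2005).

[16] C. S. Morawetz, J. V. Ralston and W. A. Strauss, *Decay of solutions of the wave equation outside nontrapping obstacles*, Comm. Pure Appl. Math. 30 (1977).

[17] F. Planchon and L. Vega, *Bilinear virial identities and applications*, Ann. Sci. École Norm. Sup. 42 (2009).

[18] H. F. Smith and C. D. Sogge, *Null form estimates for (1/2,1/2) symbols and local existence for a quasilinear Dirichlet-wave equation*, Ann. Sci. École Norm. Sup. 33 (2000).

[19] H. F. Smith and C. D. Sogge, *On the $L^p$ norm of spectral clusters for compact manifolds with boundary*, Acta Math. 198 (2007).

[20] C. D. Sogge, *On local existence for nonlinear wave equations satisfying variable coefficient null conditions*, Comm. Partial Differential Equations 18 (1993).

[22] D. Tataru, *Null form estimates for second order hyperbolic operators with rough coefficients*, Contemp. Math. 320 (2003).

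[23] D. Tataru, *Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients III*, J. Amer. Math. Soc. 15 (2002).

[24] S. Wang and Y. Zhou, *Physical space approach to wave equation bilinear estimates revisit*, arXiv:2303.13081.
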